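\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathfrak s}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\br}[1]{[\![#1]\!]}

\begin{document}

\title[Rasmussen invariant of cables and shake genus]
{Rasmussen invariant of cables\\[0.2cm] and the shake genus of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the slice genus of a knot can exceed its $0$--shake genus
by an arbitrarily large amount. More precisely, for every framing we
construct pairs of knots with diffeomorphic traces whose slice genera and
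Rasmussen invariants are arbitrarily far apart. The proof rests on a lower
bound for the Rasmussen invariant of a fusion of a cable in terms of the
Rasmussen invariant of the link being cabled.
\end{abstract}

\maketitle

\section*{Introduction}

The trace $X_k(K)$ of a knot $K$ is the $4$--ball with a $k$--framed
$2$--handle attached along $K$. The $k$--shake genus $g^k_{\rm sh}(K)$ is the
least genus of a smoothly embedded surface generating $H_2(X_k(K))$. It is at
most the smooth slice genus $g_4(K)$. For nonzero framings, examples where the
two genera differ go back to Akbulut \cite{Ak}. For $k=0$, the existence of such
examples was asked in Problem 1.41 of Kirby's list \cite{Ki}.

In \cite{Pi}, Piccirillo found knots of slice genus one and two with
diffeomorphic $0$--traces, and distinguished them by the Rasmussen invariant
$s$ \cite{Ra}. This leaves the problem of whether $g_4-g^0_{\rm sh}$ is
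bounded. To our knowledge, no value greater than one has been established.
Connected sums do not help, since they need not respect diffeomorphisms of
traces. Neither does the knot Floer invariant $\nu$, which is determined by the
$0$--trace by a theorem of Hayden, Mark and Piccirillo \cite{HMP}.

In this paper, we prove that the difference is unbounded. We follow the
approach of Beliakova and Wehrli \cite{BW}, who study all cables of a framed
link together, through Bar--Natan's formal bracket, and relate them by
contracting oppositely oriented strands in pairs. We use such contractions to
compare an odd cable with a single strand. The resulting estimate involves
the Rasmussen invariant of links, which was also introduced in \cite{BW}.

\subsection{Main results}
All surfaces are smooth, and diffeomorphisms preserve orientations.

\begin{Thm}\label{main}
For all integers $k$ and $d\geq 1$ there are knots $K$ and $K'$ such that
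$X_k(K)$ is diffeomorphic to $X_k(K')$ and
$$s(K')\geq 2g_4(K)+2d.$$
\end{Thm}

\begin{Cor}\label{cor}
For every $k$, and in particular for $k=0$, the difference
$g_4-g^k_{\rm sh}$ is unbounded. Neither the slice genus nor the Rasmussen
invariant is determined up to a bounded error by the $k$--trace, or by the
$k$--surgery.
\end{Cor}

Let $L=A\cup B$ be an oriented link of two components, and let $J$ be a knot.
Given an integer $f$ and an odd number $n\geq1$, we tie $J$ locally into $A$ and
replace $A\#J$ by $n$ parallel copies with framing $f$. We orient any
$(n+1)/2$ of the copies like $A$, and the others oppositely. Denote the result
by $L^{n,f}(J)$. A {\it fusion} of this link is a knot obtained from it by $n$
oriented band moves. Let $T_{p,q}$ be the positive torus knot.

\begin{Thm}\label{cable}
Suppose that $A$ is unknotted. Fix $n$, $f$ and $p\geq2$. If $q$ is coprime to
$p$ and sufficiently large, then every fusion $K'$ of $L^{n,f}(T_{p,q})$
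satisfies
$$s(K')\geq s(L)+s(T_{p,q})-3.$$
\end{Thm}

The error term does not depend on $n$, whereas creating the additional strands
by annuli would give an error linear in $n$.

Several earlier works are close to Theorem \ref{cable}. The relation between
infinite twists and bimodules over arc algebras is due to Rozansky \cite{Ro},
and was applied to $s$ by Manolescu, Marengon, Sarkar and Willis \cite{MMSW}.
Ren and Willis \cite{RW} compared Rasmussen invariants of sufficiently twisted
cables with that of the companion, and obtained lower bounds for shake genera
(see also \cite{Na}). Our use of the difference of the two gradings comes from
Ng's bound for the Thurston--Bennequin number \cite{Ng}. The results of these
papers are not needed below. We obtain knots with a common trace by the
handle cancellation used in \cite{Pi}.

\subsection{Plan of the paper}
Section \ref{bn} fixes our conventions. In Section \ref{bim} we associate a
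bimodule to a cable and construct maps into it. In Section \ref{tw} we lift
these maps to brackets of twisted cables and prove Theorem \ref{cable}.
The knots $K$ and $K'$ are constructed in Section \ref{tr}.

\section{Bar--Natan's construction for tangles}\label{bn}

The material of this section is taken from \cite{BN,BM,BW,Kh,Lee,Ra}.

\subsection{Flat tangles}
An $(m,n)$--tangle has $m$ lower and $n$ upper endpoints. We write $TT'$ for
$T$ placed on top of $T'$, and $T\sqcup T'$ for $T$ placed to the left of $T'$.
The trivial tangle on $n$ strands is $1_n$. A tangle diagram is {\it flat} if it
has no crossings. A flat tangle is {\it reduced} if it has no closed components.
Its {\it through--degree} is the number of arcs joining the bottom to the top.
A bar over a flat tangle denotes its reflection in a horizontal line.

We work over $\Q[t]$ with $\deg t=-4$. Morphisms of flat tangles are linear
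combinations of dotted cobordisms, modulo Bar--Natan's local relations, where
two dots equal $t$. A dot has degree $-2$. If $\delta$ and $\delta'$ have the
same $2m$ endpoints, then $\Hom(\delta,\delta')$ is a tensor product of copies
of $\Q[t,x]/(x^2-t)$, one for each circle obtained by gluing $\delta$ to
$\delta'$. Here $1$ and $x$ have degrees $1$ and $-1$, and the total degree is
shifted by $-m$. We will use the following consequences.

\begin{itemize}
\item A closed component can be replaced by two copies of the empty set,
shifted by $1$ and $-1$.
\item Morphisms of reduced flat tangles have degree at most zero. In degree
zero there are only multiples of identities.
\item Up to a shift, a tangle can be moved by bending from one argument of
$\Hom$ to the other.
\item Up to a shift, $\Hom(\delta,\delta')$ is the $\Q[t]$--dual of
$\Hom(\delta',\delta)$, naturally in both arguments.
\end{itemize}

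\subsection{Formal Khovanov bracket}
Complexes have a homological degree $i$ and a quantum degree $j$. We call $j-i$
the {\it weight} of the bidegree $(i,j)$. The weight of a shifted flat tangle
is the weight of its shift. A map of degree $d$ is a map of bidegree $(0,d)$.

Let $\langle T\rangle$ be the cube of resolutions of a diagram $T$, normalized
so that the $0$-- and the $1$--smoothing of each crossing have bidegrees
$(-\frac12,-\frac12)$ and $(\frac12,\frac12)$. Its homotopy type is invariant
under the second and third Reidemeister moves. If $T$ is oriented and has writhe
$w$, the formal Khovanov bracket $\br T$ is $\langle T\rangle$ shifted by
$(\frac w2,\frac{3w}2)$. Its homotopy type is an isotopy invariant. Thus every
resolution in $\br T$ has weight $w$, and adding a negative curl changes
$\langle T\rangle$ by a shift of weight $1$.

\subsection{Lee's theory}\label{lee}
Color the regions of an oriented diagram like a chessboard, with the leftmost
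region white. For a point $P$ on the diagram, let $X_P$ be the dot at $P$,
multiplied by $1$ or $-1$ according to whether the region on the left of the
strand is white or black. Dots on the two sides of a crossing, on the same
strand, are negatives of each other up to homotopy. Hence the homotopy class of
$X_P$ only depends on the component containing $P$ (compare \cite{BW}).

Now put $t=1$. Let $\pi_T$ be the product of the idempotents $(1+X_P)/2$, taken
over one point on each component of $T$. The idempotents at the endpoints split
$\Hom(\delta,\delta')$, for reduced $\delta$ and $\delta'$, into lines. There is
one line for each orientation of the endpoints that extends over both tangles,
and composable nonzero elements with the same orientation have nonzero product.
So at $t=1$ the idempotent completion of the category of flat tangles is
semisimple, with simple objects indexed by orientations of the endpoints.
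By \cite{Lee,BM}, the image of $\pi_T$ on $\br T$ is homotopy equivalent to the
corresponding simple object, in homological degree zero. For a link, this image
is spanned by Lee's canonical generator $\s_o$.

\subsection{Rasmussen invariant of links}\label{ras}
Let $\bar o$ be the opposite orientation of a link $L$. The classes
$\s_o\pm\s_{\bar o}$ are homogeneous modulo $4$. By the definition in \cite{BW},
their filtration degrees are $s(L)-1$ and $s(L)+1$, in some order. Hence $\br L$
contains a homogeneous cycle over $\Q[t]$, of bidegree $(0,s(L)+1)$, whose class
at $t=1$ is not killed by $\pi_L$. For a knot $K$, every nonzero class in Lee
homology has filtration degree at most $s(K)+1$.

A connected oriented cobordism $S$ between nonempty links induces a map of
degree $\chi(S)$. At $t=1$ this map intertwines the projections $\pi$ and is an
isomorphism between their images. It follows that $s$ changes by at most
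$-\chi(S)$ \cite{Ra,BW}. In particular $|s(K)|\leq 2g_4(K)$. Finally,
$s(T_{p,q})=(p-1)(q-1)$.

\section{The bimodule of a cable}\label{bim}

Throughout this section and the next, the odd number $n$ is fixed.

\subsection{Cables}
Let $T$ be an oriented $(1,1)$--tangle diagram, possibly with closed components.
Let $T^n$ be obtained by replacing the open strand with $n$ blackboard
parallels. We orient $(n+1)/2$ of them like the original strand and the others
oppositely, and call such orientations {\it admissible}. The writhe of $T^n$ is
then that of $T$, so $\br{T^n}$ is the same for all admissible orientations.

A flat $(r,n)$--tangle $u$ can be slid along the cable by second and third
Reidemeister moves. Therefore
\begin{equation}\label{slide}
\br{T^n}\,u\simeq u\,\br{T^r},\qquad \bar u\,\br{T^n}\simeq\br{T^r}\,\bar u,
\end{equation}
without any shift of degrees.

\subsection{The arc algebra}
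Let
$$H=\bigoplus_{u,v}\Hom(u,v),$$
where $u$ and $v$ run over the reduced flat $(1,n)$--tangles. This is
Khovanov's arc algebra \cite{Kh} over $\Q[t]$. The dots $x_1,\dots,x_n$ at the
upper endpoints and the dot $x$ at the lower endpoint are central. We have
$x^2=t$, and $H$ is free of finite rank over $\Q[x]$.

For $l\geq0$, put $H_l=\bigoplus\Hom(u\sqcup1_l,v\sqcup1_l)$. This algebra
contains $H$. The next lemma takes care of all signs. It plays the role of the
lemma on satisfactory sign choices in \cite{BW}.

\begin{lem}\label{rigid}
Let $\theta:H\to H_l$ be a degree preserving homomorphism of $\Q[t]$--algebras
which fixes the idempotents ${\rm id}_u$ and the elements $x_1,\dots,x_n$. Then
$\theta$ is conjugate to the inclusion by an element $\sum c_u\,{\rm id}_u$
with $c_u\in\Q^*$.
\end{lem}

\begin{proof}
Let $e_{uv}\in\Hom(u,v)$ label all circles by $1$. Since each circle contains
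an upper endpoint, $e_{uv}$ generates $\Hom(u,v)$ over $\Q[t,x_1,\dots,x_n]$.
It also spans the top degree part of $\Hom(u\sqcup1_l,v\sqcup1_l)$. Hence
$\theta(e_{uv})=c_{uv}e_{uv}$ with $c_{uv}\in\Q$, and $\theta$ is multiplication
by $c_{uv}$ on all of $\Hom(u,v)$.

The alternating orientation of the endpoints extends over every flat tangle.
By Subsection \ref{lee}, the composition of $e_{uv}$ and $e_{vw}$ is therefore
nonzero. This gives $c_{uv}c_{vw}=c_{uw}$. As $c_{uu}=1$, we obtain
$c_{uv}=c_v/c_u$ with $c_u=c_{u_0u}$ for a fixed $u_0$.
\end{proof}

\subsection{The functor $\rho$}
For a complex $X$ of flat $(n,n)$--tangles, define
$$\rho(X)=\bigoplus_{u,v}\Hom(v,Xu).$$
This is a complex of graded $H$--bimodules, and $\rho(1_n)=H$. The two actions of
$x$ coincide, since both place a dot at the lower endpoint. We will have to
distinguish between the algebras
$$E=H\otimes_{\Q[x]}H^{\rm op}\qquad\text{and}\qquad
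E'=H\otimes_{\Q}H^{\rm op}.$$
Thus $\rho(X)$ is a complex of $E$--modules, and by restriction a complex of
$E'$--modules. We write $D(E)$ and $D(E')$ for the derived categories of graded
modules.

The reduced flat $(n,n)$--tangles of through--degree one are the tangles
$\delta=v\bar u$. Up to a shift, $\rho(\delta)$ is the projective module
$H\,{\rm id}_u\otimes_{\Q[x]}{\rm id}_vH$. Bending identifies $\Hom(\delta,X)$
with a shift of $\Hom(v,Xu)$. Hence $\rho$ induces an isomorphism
\begin{equation}\label{yoneda}
\Hom(\delta,X)\cong\Hom_E(\rho(\delta),\rho(X)).
\end{equation}

Call a morphism $\varphi:H\to\rho(\br{T^n})$ in $D(E)$ or $D(E')$
{\it essential} if, for every admissible orientation, $\pi_{T^n}\varphi$ induces
a nonzero map on homology at $t=1$.

An admissible orientation $\lambda$ defines a central idempotent $e_\lambda$ of
$H/(t-1)$, the product of the $(1+X_P)/2$ over the upper endpoints. It is
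nonzero, because oppositely oriented neighbors can be paired off until one
strand remains. The remaining strand has the original orientation. So for the
lower endpoint $P_0$ we have
\begin{equation}\label{lower}
e_\lambda=e_\lambda(1+X_{P_0})/2.
\end{equation}

Put $C_T=\Hom(1_1,\br T)$. This is a complex of free $\Q[x]$--modules. It is the
Khovanov complex of the closure of $T$, with quantum degree shifted by $-1$.
Note that
\begin{equation}\label{local}
\bigoplus_{u,v}\Hom(v,u\br T)=H\otimes_{\Q[x]}C_T.
\end{equation}

\subsection{Cables of positive knots}

\begin{lem}\label{positive}
If the closure of $T$ is a positive knot $J$, then there is an essential
morphism $H\to\rho(\br{T^n})$ in $D(E)$ of degree $s(J)$.
\end{lem}

\begin{proof}
We may compute the homology of $C_T$ from a positive diagram. It vanishes in
negative degrees, and $H^0(C_T)$ is torsion free. By Lee's theorem and the
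definition of $s$, the module $H^0(C_T)$ is free over $\Q[x]$ on one generator of
degree $s(J)$.

Choose an equivalence \eqref{slide} for each $u$. By \eqref{local}, the homology
of $\rho(\br{T^n})$ vanishes in negative degrees. In degree zero it is $H$
shifted by $s(J)$, with the usual action through $v$. The action through $u$
commutes with this one, so it is given by a degree preserving homomorphism
$\theta:H\to H$ fixing the idempotents. Each strand of $T^n$ passes an even
number of crossings, so dots at its two ends are homotopic. Hence
$\theta(x_i)=x_i$. By Lemma \ref{rigid}, the homology in degree zero is
isomorphic to the shift of $H$ as a bimodule.

The lowest homology of a complex maps to that complex in the derived category.
This gives the required morphism. At $t=1$ it is an isomorphism on homology, so
it is essential because $e_\lambda\neq0$.
\end{proof}

\subsection{Cables of an unknotted component}
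If $C_T$ has homology in negative degrees, we need \eqref{slide} to be natural
on the level of complexes. We prove this over $E'$ and then pass to $E$.

Let $L=A\cup B$ with $A$ unknotted. Cut $A$ open and straighten it. Then pull
the maxima of $B$ up and its minima down, to the right of $A$. We get a diagram
\begin{equation}\label{plat}
T=(1_1\sqcup F^+)\,G\,(1_1\sqcup F^-),
\end{equation}
where $F^+$ consists of caps, $F^-$ consists of cups, and $G$ is a braid on $1+l$
strands. The strand $A$ starts and ends in the first position.

\begin{lem}\label{natural}
There is an essential morphism $H\to\rho(\br{T^n})$ in $D(E')$ of degree $s(L)$.
\end{lem}

\begin{proof}
Let $G_n$ be obtained from $G$ by cabling the first strand, and put
$$M(u)=\langle G_n\rangle\,(u\sqcup1_l)\,\langle G^{-1}\rangle,
\qquad M_0(u)=u\sqcup1_l.$$
Both are functors of $u$ with values in complexes. Let $\mathbf M$ be the direct
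sum of the complexes $\Hom(\delta,M(u))$ over all $u$ and all reduced flat
$(1+l,n+l)$--tangles $\delta$. Define $\mathbf M_0$ similarly. These are
complexes of bimodules over $H$ and the algebra $\bigoplus\Hom(\delta,\delta')$.

Sliding $u$ through the braid gives $M(u)\simeq M_0(u)$. Hence the homology of
$\mathbf M$ lies in degree zero, where it equals $\mathbf M_0$ with the action
of $H$ twisted by a homomorphism $\theta:H\to H_l$. The cabled strands return to
their positions, so each passes an even number of crossings, and
$\theta(x_i)=x_i$. By Lemma \ref{rigid} the twisting can be removed. A complex
with homology in one degree is isomorphic to this homology in the derived
category. Thus $\mathbf M\cong\mathbf M_0$ in the derived category of bimodules.

For a complex $Y$ of flat $(1+l,n+l)$--tangles, consider
\begin{equation}\label{close}
\Hom\bigl(v,\,(1_n\sqcup F^+)\,Y\,\langle G\rangle\,(1_1\sqcup F^-)\bigr).
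\end{equation}
By bending, this is $\Hom(W(v),Y)$ for a bounded complex $W(v)$ of flat tangles,
which depends functorially on $v$. So the operation \eqref{close} extends to
complexes of modules over $\bigoplus\Hom(\delta,\delta')$ and preserves
quasi--isomorphisms. Apply it to $\mathbf M$ and $\mathbf M_0$. In the first case
we cancel $G^{-1}G$, by an equivalence supported away from $u$. After the
shift by the writhe of $T$, and using \eqref{local}, we obtain
\begin{equation}\label{iso}
\rho(\br{T^n})\cong H\otimes_{\Q[x]}C_T\qquad\text{in }D(E').
\end{equation}
A dot on $F^+$ is a natural endomorphism of $W(v)$. Hence \eqref{iso} also
respects the action of a dot on $B$. Since $n$ is odd, cabling does not change
the colors of the regions next to $F^+$.

By Subsection \ref{ras}, there is a cycle $z\in C_T$ of bidegree $(0,s(L))$ with
$\pi_T[z]\neq0$ at $t=1$. We take the morphism $h\mapsto h\otimes z$. By
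\eqref{lower}, the projection $\pi_{T^n}$ sends the class of $1\otimes z$ to
$e_\lambda\otimes\pi_T[z]$, which is nonzero.
\end{proof}

\begin{lem}\label{euler}
Let $Y$ be a complex of $E$--modules and $\varphi':H\to Y$ a morphism of degree
$d$ in $D(E')$. Then there is a morphism $\varphi:H\to Y$ of degree $d-2$ in
$D(E)$ which induces the same map on homology as $x\varphi'$.
\end{lem}

\begin{proof}
We omit quantum shifts. The element $y=x\otimes1-1\otimes x$ is central in $E'$
and is not a zero divisor, and $E=E'/(y)$. The complex
$\widetilde H=E\otimes^{\mathbf L}_{E'}H$ therefore has homology $H$ in degrees
$0$ and $-1$, and no other homology. We get an exact triangle in $D(E)$
$$H[1]\longrightarrow\widetilde H\longrightarrow H
\stackrel{\kappa}{\longrightarrow}H[2].$$
By adjunction, $\varphi'$ corresponds to a morphism $\widetilde H\to Y$ in
$D(E)$ inducing the same map on homology in degree zero. It suffices to lift
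$x:H\to H$ to $\widetilde H$, that is, to show that $x\kappa=0$.

Applying $\Hom_{D(E)}(-,H[1])$ to the triangle gives the exact change of rings
sequence
$$\Ext^1_{E'}(H,H)\longrightarrow\Hom_E(H,H)
\stackrel{\kappa}{\longrightarrow}\Ext^2_E(H,H).$$
The first arrow sends an extension to the map induced by $y$ from its quotient
to its submodule. Let $\partial h=\deg(h)\,h$ be the Euler derivation of $H$,
which is $\Q$--linear. Give $H\oplus H$ the diagonal right action and the left
action
$$h\cdot(a,b)=(ha,\;hb+(\partial h)a).$$
This is an extension of $H$ by $H$ over $E'$, on which $y(a,b)=(0,-2xa)$. Hence
$x$ lies in the image of the first arrow, and $x\kappa=0$.
\end{proof}

Since $x$ is invertible at $t=1$, the last two lemmas give an essential morphism
\begin{equation}\label{phi}
H\longrightarrow\rho(\br{T^n})\quad\text{in }D(E)\text{ of degree }s(L)-2.
\end{equation}

\section{Twisted cables}\label{tw}

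In this section we show that, after enough twisting, the morphisms constructed
above come from chain maps. All constants may depend on $n$.

\subsection{A resolution of the identity}
The algebra $E$ is Noetherian and nonpositively graded, and its part of degree
zero is a product of copies of $\Q$. Take a minimal graded projective resolution
of $H$. By \eqref{yoneda}, it is the image under $\rho$ of a chain map
$$\varepsilon:\Pi\longrightarrow1_n,$$
where $\Pi$ lies in nonpositive homological degrees and each $\Pi^{-i}$ is a
finite sum of shifted reduced flat tangles of through--degree one. By
minimality, the largest quantum shift drops by at least one at each step. So the
weights of the terms of $\Pi$ are bounded above.

Let $\Omega$ be the cone of $\varepsilon$. For a bounded complex $X$ of flat
$(n,n)$--tangles, put
$$\mu(X)=\inf\bigl\{\,j-i\ :\ H^{i,j}\bigl(\Hom(\Omega,X)/t\bigr)\neq0\,\bigr\},$$
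with $\inf\emptyset=\infty$. This is a homotopy invariant. Shifting $X$ adds the
weight of the shift to $\mu(X)$. If $X$ has a finite termwise split filtration,
then $\mu(X)$ is at least the minimum of $\mu$ on the subquotients.

The bound on the weights of $\Pi$ shows that $\mu(\delta)>-\infty$ for each flat
tangle $\delta$. If $\delta$ has through--degree one, then $\Hom(\delta,\Omega)$
is acyclic by \eqref{yoneda}. As a bounded above complex of free
$\Q[t]$--modules, it is contractible. So is its dual $\Hom(\Omega,\delta)$, and
hence $\mu(\delta)=\infty$.

\begin{lem}\label{lift}
Let $\varphi:H\to\rho(X)$ be a morphism of degree $d$ in $D(E)$. If
$\mu(X)>d$, then $\varphi=\rho(g)$ for a chain map $g:1_n\to X$ of degree $d$.
\end{lem}

\begin{proof}
By \eqref{yoneda}, $\varphi$ is represented by a chain map $\Pi\to X$. The
obstruction to factoring it through $\varepsilon$ up to homotopy is its
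composition with $\Omega[-1]\to\Pi$. This is a class
$\omega\in H^{1,d}(\Hom(\Omega,X))$.

At $t=1$ we are in a semisimple category. Since $\Hom(\delta,\Omega)$ is
contractible for $\delta$ of through--degree one, the homology of $\Omega$ has no
simple summand in common with the terms of $\Pi$. Hence $\Omega[-1]\to\Pi$ is
null--homotopic at $t=1$. As $\omega$ is homogeneous, it is killed by a power of
$t$.

The kernel of $t$ on $H^{1,j}(\Hom(\Omega,X))$ is a quotient of
$H^{0,j-4}(\Hom(\Omega,X)/t)$. This group vanishes for all $j\leq d$, because
$\mu(X)>d$. Therefore $\omega=0$.
\end{proof}

\subsection{The effect of twisting}
For odd $r$, let $Z_r$ be the bracket of the $r$--cable of a negative curl. Then
$Z_1\simeq1_1$. We write $Z_r^m$ for the composition of $m$ copies of $Z_r$.

\begin{lem}\label{growth}
There is a constant $c$ such that $\mu(\delta Z_n^m)\geq2m-c$ for all $m\geq0$ and
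all reduced flat $(n,n)$--tangles $\delta$.
\end{lem}

\begin{proof}
There are finitely many $\delta$. We use induction on the through--degree $r$,
which is odd. Write $\delta=v\bar u$ with flat $(r,n)$--tangles $u$ and $v$. By
\eqref{slide},
$$\delta Z_n^m\simeq vZ_r^m\bar u.$$
If $r=1$, this is equivalent to $\delta$, and $\mu$ is infinite.

Let $r\geq3$. The cable of a negative curl is isotopic to the left--handed full
twist braid. With an admissible orientation, this braid has writhe $r-1$. So all
its resolutions have weight $r-1$. One of them is $1_r$, and the others have
through--degree less than $r$.

Resolve the first factor of $Z_r^m$ in this way. The resolution $1_r$ contributes
$\delta Z_n^{m-1}$. Another resolution $\delta'$ contributes
$v\delta'\bar u\,Z_n^{m-1}$, to which the induction hypothesis applies after
removing closed components. Hence
$$\mu(\delta Z_n^m)\geq
\min\bigl\{\,r-1+\mu(\delta Z_n^{m-1}),\ 2m-c'\,\bigr\}$$
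with $c'$ independent of $m$. Since $r-1\geq2$ and $\mu(\delta)>-\infty$, the
claim follows by induction on $m$.
\end{proof}

Let $D$ be the $(1,1)$--tangle obtained by closing all strands but the first of
the braid $(\sigma_1\cdots\sigma_{p-1})^q$. Its closure is $T_{p,q}$, and its
writhe is $w=q(p-1)$.

\begin{lem}\label{torus}
We have $\mu(\br{D^n}Z_n^m)\geq w-(p-1)n+2m-c$ for all $m\geq0$.
\end{lem}

\begin{proof}
We claim that for a word $\beta$ in the positive braid generators,
$\langle\beta\rangle$ is equivalent to a complex of reduced flat tangles of
nonnegative weight (compare \cite{Ng}). By induction on the length, it is enough
to consider $\delta\langle\sigma_i\rangle$ for a reduced flat tangle $\delta$. If
$\delta$ joins its lower endpoints $i$ and $i+1$, the crossing is a negative curl,
and we get $\delta$ with weight $1$. Otherwise both resolutions are reduced and
have weight $0$. This proves the claim.

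The diagram $D^n$ arises from such a word by closing $(p-1)n$ strands. This
creates at most $(p-1)n$ circles in each term. Thus $\br{D^n}$ is equivalent to a
complex of reduced flat tangles of weight at least $w-(p-1)n$. Now apply Lemma
\ref{growth}.
\end{proof}

\subsection{Proof of Theorem \ref{cable}}
Let $T$ be the diagram \eqref{plat}. Lemma \ref{positive}, applied to a strand
with $m$ negative curls, gives an essential morphism $H\to\rho(Z_n^m)$ of degree
zero. For large $m$ we have $\mu(Z_n^m)>0$ by Lemma \ref{growth}. So by Lemma
\ref{lift} this morphism comes from a chain map $\iota:1_n\to Z_n^m$. At $t=1$ it
is nonzero, and hence an equivalence, on the simple summand belonging to any
admissible orientation.

Compose \eqref{phi} with the map $\br{T^n}\to\br{T^n}Z_n^m$ induced by $\iota$.
The result is again essential. By Lemma \ref{growth},
$\mu(\br{T^n}Z_n^m)$ tends to infinity with $m$. We fix $m$ so large that Lemma
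\ref{lift} applies, and get a chain map
$$g_1:1_n\longrightarrow\br{T^n}Z_n^m\qquad\text{of degree }s(L)-2.$$

Put $m'=w-f-m$. Since $s(T_{p,q})=w-p+1$, Lemma \ref{torus} shows that for large
$q$ we have $m'\geq0$ and $\mu(\br{D^n}Z_n^{m'})>s(T_{p,q})$. Lemmas
\ref{positive} and \ref{lift} give a chain map
$$g_2:1_n\longrightarrow\br{D^n}Z_n^{m'}\qquad\text{of degree }s(T_{p,q}).$$

Place the two tangles on top of each other and close them up. The strand $A$
has no self--crossings in $T$, so the framing of the cable is $-m+w-m'=f$. Thus
the closure is $\widetilde L=L^{n,f}(T_{p,q})$. The maps $g_1$ and $g_2$ induce a
chain map $g$ from the complex of the $n$--component unlink to
$\br{\widetilde L}$.

Both $\rho(g_1)$ and $\rho(g_2)$ are essential. So at $t=1$ each $\pi g_i$ is a
nonzero map between simple objects, from the image of $\pi_{1_n}$ to the image
of $\pi$. Hence it is an equivalence, and the same holds after gluing. Therefore
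the class of the cycle $g(1\otimes\dots\otimes1)$ is not killed by
$\pi_{\widetilde L}$. This cycle has degree
$$n+s(L)+s(T_{p,q})-2.$$
The $n$ fusion bands form a connected cobordism from $\widetilde L$ to $K'$ of
Euler characteristic $-n$. By Subsection \ref{ras}, it takes our cycle to a
nonzero class in the Lee homology of $K'$. Hence
$s(K')+1\geq s(L)+s(T_{p,q})-2$.
$\hfill\Box$

\section{Knots with a common trace}\label{tr}

\subsection{Two handle cancellations}
Let $O\cup A\cup B$ be a link such that $O\cup A$ and $O\cup B$ are Hopf links.
Orient $L=A\cup B$ so that $\lk(O,A)+\lk(O,B)=0$, and choose framings $f_A$ and
$f_B$. Surgery on $O$ and $B$ with framings $0$ and $f_B$ yields $S^3$. Let $K_A$
be the image of $A$ in this sphere. The next lemma is a version of the
construction in \cite{Pi}.

\begin{lem}\label{cancel}
There is an odd number $n$ with the following property. For every knot $J$,
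there is a fusion $K'$ of $L^{n,f_A}(J)$ such that
$$X_k(K_A\#J)\cong X_k(K'),\qquad k=f_A+f_B+2\lk(A,B).$$
\end{lem}

\begin{proof}
Regard $O$ as a dotted circle, and attach $2$--handles along $A\#J$ and $B$ with
framings $f_A$ and $f_B$. The second homology of the resulting manifold $W$ is
generated by the sum of the two $2$--handles, which has square $k$.

The circle $O$ bounds a disk meeting $B$ once. Slide $A\#J$ off this disk and
cancel $O$ with $B$. The knot $J$ lies in a small ball not affected by these
moves. Hence $W\cong X_k(K_A\#J)$.

The circle $O$ also bounds a disk meeting $A$ once. Let $n$ be the number of its
intersections with $B$. We remove them by $n$ slides over $A\#J$, and cancel $O$
with $A\#J$. This gives $W\cong X_k(K')$, where $K'$ is obtained by joining $B$
with bands to $n$ parallels of $A\#J$. As $\lk(O,A)=-\lk(O,B)$, exactly $(n+1)/2$
of the parallels are oriented like $A$.
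\end{proof}

\subsection{A cycle of bands}
Fix $N\geq2$. Let $V=S^1\times D^2$ be a standard solid torus in $S^3$, such that
the circles $S^1\times\{{\rm pt}\}$ are unlinked. Let $O$ be a meridian of
$\partial V$. On a concentric torus inside $V$ we use coordinates
$(\theta,\phi)\in(\R/\Z)^2$, with $\theta$ in the direction of $S^1$.

For $i\in\Z/2N$, let $\gamma_i$ be the circle $\phi=i/(2N)$. It is oriented by
increasing $\theta$ for even $i$, and by decreasing $\theta$ for odd $i$. Put
$\eta=(N+1)/(2N)$, so that $0<\eta<1$. Join $\gamma_i$ to $\gamma_{i+1}$ by a thin
band $\beta_i$ in the torus, whose core is the segment
$$\theta=i\eta,\qquad \frac{i}{2N}\leq\phi\leq\frac{i+1}{2N}.$$
Insert any number of full twists into each band. Let $L$ be the oriented link
obtained from $\bigcup\gamma_i$ by surgery along the $2N$ bands.

\begin{lem}\label{cycle}
For every choice of twists, $L$ has two components $A$ and $B$, and it bounds an
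annulus in $B^4$. Both $O\cup A$ and $O\cup B$ are Hopf links, and
$\lk(O,A)+\lk(O,B)=0$.
\end{lem}

\begin{proof}
Suppose first that the bands are untwisted, and follow $L$ in the direction of
increasing $\phi$. From the upper edge of $\beta_{i-1}$ we go up $\gamma_i$ to the
lower edge of $\beta_i$. From there we go down $\gamma_{i+1}$ to the upper edge of
$\beta_{i+1}$. These two steps change $\theta$ by $\eta+(\eta-1)$.

Hence $L$ has two components, and each contains one edge of every band. Along
each of them $\theta$ changes by $N(2\eta-1)=1$. A simple closed curve on the
torus with winding number one is isotopic in $V$ to the core. So it forms a Hopf
link with $O$. A full twist of a band does not change the isotopy class in $V$ of
either component, since that component contains only one edge of the band.

The link $L$ is homologous in $V$ to $\sum\gamma_i=0$, which gives the linking
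numbers. Finally, the $\gamma_i$ bound disjoint disks in $B^4$. Together with
the bands, they form a connected oriented surface of Euler characteristic zero
with two boundary components.
\end{proof}

\subsection{Choice of the twists}
We use fronts for Legendrian links in the standard contact $S^1\times S^2$, as in
\cite{Go}. Here $S^1\times S^2$ is the $0$--surgery on $O$, and the fronts are
drawn in $V$. The number $\tb$ of a front is its writhe minus half the number of
its cusps.

\begin{lem}\label{leg}
The twists and the framing $f_B$ can be chosen so that $K_A$ has a Legendrian
representative in the standard contact $S^3$ with $\tb=2N-1$.
\end{lem}

\begin{proof}
Represent $\bigcup\gamma_i$ by $2N$ parallel horizontal strands, so that $\tb=0$.
Create cusps at the ends of the bands by first Legendrian Reidemeister moves.
Approximate the cores of the bands by Legendrian arcs ending in these cusps.
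Ambient Legendrian surgery along such an arc \cite{DR} removes the two cusps and
inserts two parallel copies of the arc. A cusp of either orientation can be
created, so we may assume that these surgeries respect orientations.

The two copies of an arc are then oppositely oriented. Their crossings at a
crossing of the arc cancel in the writhe. Each cusp of the arc gives two cusps
and one positive crossing. So each surgery increases $\tb$ by one. The new band
has the same core as $\beta_i$, and both respect orientations, so they differ by
full twists. We obtain a Legendrian link $A\cup B$ as in Lemma \ref{cycle}, with
$$\tb(A)+\tb(B)+2\lk(A,B)=2N.$$

Put $f_B=\tb(B)-1$. Legendrian surgery on $B$ gives a Stein fillable contact
structure on $S^3$ \cite{Go}. It is tight, and hence standard \cite{El}. The
component $A$ becomes a Legendrian representative of $K_A$. Attach a $2$--handle
along it with the contact framing. The generator of the second homology has
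square $\tb(K_A)$. By Lemma \ref{cancel}, this square is
$\tb(A)+f_B+2\lk(A,B)=2N-1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Put $N=d+2$, and let $K_A$ be as in Lemma \ref{leg}. One of its two transverse
push--offs has self--linking number at least $2N-1$. By Bennequin's theorem
\cite{Be}, this push--off is transversely isotopic to a closed braid. If the braid
has $p$ strands and exponent sum $e$, then $e-p\geq2N-1$. In particular $p\geq2$.

For every large $q$, we can turn this braid into $(\sigma_1\cdots\sigma_{p-1})^q$
by inserting positive generators. First cancel the negative letters, then
complete each remaining letter to $\sigma_1\cdots\sigma_{p-1}$, and then append
further copies of this word. Each insertion is a band move. Let $q$ be coprime to
$p$, and put $g=(p-1)(q-1)/2$. We get a cobordism from $K_A$, suitably oriented,
to $T_{p,q}$ of genus
$$\frac{q(p-1)-e}2\leq g-N.$$
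Let $K$ be the connected sum of $T_{p,q}$ with the mirror image of $K_A$. Since
torus knots are reversible, we have
\begin{equation}\label{upper}
g_4(K)\leq g-N.
\end{equation}

Now replace $O\cup A\cup B$ by its mirror image and $f_B$ by $-f_B$. This replaces
$K_A$ by its mirror image, and the conclusions of Lemma \ref{cycle} still hold.
Choose $f_A$ so that $f_A+f_B+2\lk(A,B)=k$. By Lemma \ref{cancel}, we have
$X_k(K)\cong X_k(K')$ for a fusion $K'$ of $L^{n,f_A}(T_{p,q})$. The link $L$ and
the numbers $n$, $f_A$ and $p$ do not depend on $q$.

Removing a disk from the annulus bounded by $L$ gives a connected cobordism of
Euler characteristic $-1$ from the unknot to $L$. Hence $s(L)\geq-1$. The
component $A$ is unknotted, so for large $q$ Theorem \ref{cable} and
\eqref{upper} give
$$s(K')\geq2g-4\geq2g_4(K)+2N-4=2g_4(K)+2d.$$
$\hfill\Box$

\subsection{Proof of Corollary \ref{cor}}
The shake genus only depends on the trace. For the knots of Theorem \ref{main}
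we thus have
$$g^k_{\rm sh}(K')=g^k_{\rm sh}(K)\leq g_4(K)\leq\frac{s(K')}2-d\leq g_4(K')-d.$$
Moreover $s(K)\leq2g_4(K)\leq s(K')-2d$. The $k$--surgeries on $K$ and $K'$ are
the boundaries of the traces, so they are diffeomorphic as well.
$\hfill\Box$

\begin{rem}In our examples the slice genus of $K$ is large. We do not know whether knots of
bounded $0$--shake genus can have unbounded slice genus. The argument also does
not decide whether every knot of $0$--shake genus zero is slice.
\end{rem}

\end{document}
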